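\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\Tr{{\rm Tr}}
\def\TR{{\rm TR}}
\def\A{\mathcal{A}_{\theta}}
\def\I{\mathcal{I}}
\def\detr{{\det}_3}

\title[Curvature of the determinant line bundle]{A Short Proof of the Curvature Formula for the Determinant Line Bundle on the Noncommutative Two Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Fathi, Ghorbanpour and Khalkhali for the curvature of the determinant line bundle on the noncommutative two torus. The resolvent of the Dirac operator is expanded to second order in the potential. The linear term vanishes by symmetry, the quadratic term is a Riemann sum, and the remainder integrates to a pluriharmonic function. No pseudodifferential calculus or heat kernel expansion is needed.
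\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we reprove the theorem of Fathi, Ghorbanpour and Khalkhali \cite{FGK}, which extends Quillen's curvature formula \cite{Quillen} to the noncommutative two torus. Their proof, surveyed in \cite{FK}, is the only earlier one we know. It uses Connes' pseudodifferential calculus, a Kontsevich--Vishik trace, log-polyhomogeneous symbols, and a Laurent expansion adapted from \cite{PS}. We replace these tools by the resolvent identity and one Riemann sum estimate. For an invertible Cauchy--Riemann operator $D=D_\circ+a$, with $D_\circ$ a fixed base point, we show that
\begin{equation}\label{main}
\zeta_D'(0)=\zeta_{D_\circ}'(0)+\frac{\pi}{\Im(\tau)}\,\varphi_0(aa^*)+2\Re\, q(a)-\log\left|\detr(1+D_\circ^{-1}a)\right|^2 .
\end{equation}
Here $q$ and the regularized Fredholm determinant are holomorphic in $a$, so the curvature can be read off from the second term. The regularity of $\zeta_D$ at zero and the smoothness of Quillen's metric are proved along the way. We use the Hilbert space trace, whereas the trace in \cite{FGK} carries an extra factor $(2\pi)^{-2}$. This factor turns $\pi/\Im(\tau)$ into their constant $1/(4\pi\Im(\tau))$; see Remark \ref{normalization}.

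Section 2 fixes the notation and states the classical facts that we use. Section 3 contains two elementary lemmas on traces. In Section 4 we prove \eqref{main} and the curvature formula. A last subsection, which that proof does not need, treats the non-invertible operators.

Splitting a two dimensional fermion determinant into $\detr$ and a renormalized quadratic term is a standard idea of constructive field theory, and we borrow it from there; see Seiler \cite{Seiler75,Seiler82} and the account in \cite[\S4.1]{Gattringer}. In that language the second term of \eqref{main} is Schwinger's mass term \cite{Schwinger}. On a Riemann surface, Quillen \cite{Quillen} deduced a factorization of the type \eqref{main} from his curvature theorem, while we argue in the opposite direction. Zeta determinants are compared with regularized Fredholm determinants by Dang \cite{Dang} on closed manifolds, and by Hartmann and Lesch \cite{HL} for scalar shifts of a selfadjoint operator. Chakraborty and Mathai \cite{CM} constructed Quillen metrics for families of spectral triples and computed them for flat connections on the noncommutative torus. No result of \cite{FGK} or of these later comparisons enters our proof.

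\section{Preliminaries}

This section describes the objects that appear in the theorem.

\subsection{The determinant line bundle}\label{detline}

The determinant line of a Fredholm operator $D$ is $\Lambda^{max}(\ker D)^*\otimes\Lambda^{max}({\rm coker}\,D)$. It is canonically isomorphic to $\Lambda^{max}(D^{-1}F)^*\otimes\Lambda^{max}F$ for any finite dimensional subspace $F$ transversal to the range of $D$. These isomorphisms make the determinant lines into a holomorphic line bundle \cite{Quillen}.

Suppose that $P$ has finite rank, that $D+P$ is invertible, and that $F$ contains the range of $P$. Then $D+P$ maps $D^{-1}F$ isomorphically onto $F$. As $D$ varies, the top exterior power of this map is a local holomorphic frame $\sigma_P$, and
\begin{equation}\label{transition}
\sigma_{P'}=\det\big((D+P)^{-1}(D+P')\big)\,\sigma_P .
\end{equation}
Over the invertible operators, $\sigma=\sigma_0$ is the canonical section.

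\subsection{Cauchy--Riemann operators on the noncommutative two torus}

Fix $\theta\in\mathbb R$ and $\tau\in\mathbb C$ with $\Im(\tau)>0$, and let $U,V$ be the unitary generators of the noncommutative torus, with $VU=e^{2\pi i\theta}UV$. We index the monomials by the lattice $\Lambda=\mathbb Z+\tau\mathbb Z$, writing $e_l=U^jV^k$ for $l=j+k\tau$. The Fr\'echet algebra $\A$ consists of the sums $a=\sum a_le_l$ with rapidly decreasing coefficients, and its trace is $\varphi_0(a)=a_0$. The $e_l$ form an orthonormal basis of the GNS space $\mathcal H_0$, on which $\A$ acts by left multiplication. The operator $\bar\partial=\delta_1+\tau\delta_2$ is given by $\bar\partial e_l=le_l$. Since $U^*\bar\partial U=1$, the Hilbert space of $(0,1)$-forms is a second copy of $\mathcal H_0$.

The Cauchy--Riemann operators are the operators $\bar\partial+\alpha$ with $\alpha\in\A$. Our base point is
$$D_\circ=\bar\partial+\tfrac12 .$$
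It is diagonal, and its spectrum $\Gamma=\Lambda+\frac12$ satisfies $0\notin\Gamma=-\Gamma$. Its inverse lies in the Schatten class $\I_t$ for all $t>2$. Hence every bounded perturbation $D$ of $\bar\partial$ is Fredholm of index zero on the domain of $\bar\partial$, and $D^{-1}\in\I_t$ whenever $D^{-1}$ exists. We put
$$\zeta_D(s)=\sum\lambda^{-s},\qquad \Re(s)>1,$$
where $\lambda$ runs over the nonzero eigenvalues of $\Delta=D^*D$, with multiplicity. In particular $\zeta_{D_\circ}(s)=\sum_{z\in\Gamma}|z|^{-2s}$ is an Epstein zeta function, which continues holomorphically to $\mathbb C\setminus\{1\}$ \cite[Chapter I]{Siegel}.

Let $\mathcal L$ be the determinant line bundle over the space of Cauchy--Riemann operators. Quillen's metric on $\mathcal L$ is $e^{-\zeta_D'(0)}$ times the metric induced by the inner products of $\ker D$ and $\ker D^*$. Thus $\|\sigma\|^2=e^{-\zeta_D'(0)}$. Along a holomorphic family $D_w$ of invertible operators, the curvature form is therefore
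$$\bar\partial\partial\log\|\sigma\|^2=\delta_{\bar w}\delta_w\zeta'_{D_w}(0)\;dw\wedge d\bar w,$$
where $\delta_w=\partial/\partial w$ and $\delta_{\bar w}=\partial/\partial\bar w$.

\subsection{Regularized Fredholm determinants}

For $K\in\I_3$ with eigenvalues $\kappa_j$, set
$$\detr(1+K)=\prod_j(1+\kappa_j)\,e^{-\kappa_j+\kappa_j^2/2}.$$
This is a holomorphic function on $\I_3$, and it is nonzero exactly when $1+K$ is invertible; see \cite[Chapter 9]{Simon}. Along a $C^1$ path in $\I_3$ with $1+K$ invertible,
\begin{equation}\label{jacobi}
\frac{d}{dm}\log\detr(1+K)=\Tr\big(K^2(1+K)^{-1}\dot K\big).
\end{equation}
For matrices this follows from Jacobi's formula, and it extends to $\I_3$ by density. A dot will always denote the derivative in $m$.

\section{Resolvent traces and lattice sums}

In this section we express a difference of two values $\zeta'(0)$ as the integral of a resolvent trace, and we estimate the traces that will occur.

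\subsection{The resolvent trace}

For an invertible bounded perturbation $D$ of $\bar\partial$ and for $m\ge0$, put
$$T=\begin{pmatrix}0&-D^*\\ D&0\end{pmatrix},\qquad G=(m+T)^{-1}.$$
The operator $T$ is skew-adjoint, so $\|G\|\le 1/m$. Also $G$ is a smooth function of $m$ with values in $\I_3$, and $\dot G=-G^2$. We write $\Re X=(X+X^*)/2$. Subscripts on $T$ and $G$ match those on $D$.

\begin{lemma}\label{mellin}
For two such operators $D_1,D_2$, the operator $\Re(G_1-G_2)$ is trace class. Suppose that $f(m)=\Tr\,\Re(G_1-G_2)$ is $O(m^{-2})$ as $m\to\infty$. Then $\zeta_{D_1}-\zeta_{D_2}$ continues holomorphically to $\Re(s)>-\frac12$, and
$$(\zeta_{D_1}-\zeta_{D_2})'(0)=\int_0^\infty f(m)\,dm .$$
\end{lemma}

\begin{proof}
We have $\Re G=mGG^*$, and $GG^*=(m^2-T^2)^{-1}$ has the eigenvalues $(\lambda+m^2)^{-1}$, each taken twice. Since $G_1-G_2=-G_2(T_1-T_2)G_1$, the operator
$$G_1G_1^*-G_2G_2^*=(G_1-G_2)G_1^*+G_2(G_1-G_2)^*$$
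is trace class by H\"older's inequality. Let $r(m)$ be its trace, so that $f=mr$. Then $r(m)-r(0)$ is the difference of the convergent sums $2\sum\big((\lambda+m^2)^{-1}-\lambda^{-1}\big)$ for $D_1$ and $D_2$. In particular it is $O(m^2)$ as $m\to0$. For $1<\Re(s)<2$, Euler's beta integral gives
$$\lambda^{-s}=\frac{\sin\pi s}{\pi}\int_0^\infty 2m^{1-2s}\Big(\frac1{\lambda+m^2}-\frac1\lambda\Big)dm .$$
Summing over $\lambda$ and splitting the integral at $m=1$, we get
$$\zeta_{D_1}(s)-\zeta_{D_2}(s)=\frac{\sin\pi s}{\pi}\left(\int_0^1m^{1-2s}\big(r(m)-r(0)\big)dm+\frac{r(0)}{2-2s}+\int_1^\infty m^{-2s}f(m)\,dm\right).$$
The right side is holomorphic for $-\frac12<\Re(s)<2$, and at $s=0$ the bracket equals $\int_0^\infty f$.
\end{proof}

\subsection{A Riemann sum}

We identify a function $u(z,m)$ with the diagonal operator $u(D_\circ,m)$ on $\mathcal H_0$.

\begin{lemma}\label{riemann}
Let $u$ and $v$ be smooth functions on $(\mathbb C\times\mathbb R)\setminus\{0\}$, positively homogeneous of degrees $-2$ and $-1$. There is a constant $C$ such that, for all $a,b\in\A$ and $m\ge1$,
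$$\left|\Tr(u\,a\,v\,b)-\frac{\varphi_0(ab)}{\Im(\tau)}\int_{\mathbb C}uv\,d^2z\right|\le \frac{C}{m^2}\,\|a\|\sum_{l\in\Lambda}(1+|l|)^3|b_l| .$$
\end{lemma}

\begin{proof}
The product is trace class because $u\in\I_{3/2}$ and $v\in\I_3$. Now $e_le_k$ is a multiple of $e_{l+k}$, and $\langle xe_k,e_k\rangle=\varphi_0(x)$ for $x\in\A$. Hence
$$\Tr(u\,a\,v\,b)=\sum_{l\in\Lambda}b_l\,\varphi_0(ae_l)\sum_{z\in\Gamma}u(z,m)\,v(z+l,m).$$
Put $\rho(\xi)=|\xi|+m$, so that $\rho(\xi)\le(1+|\xi-\xi'|)\rho(\xi')$. By homogeneity, $|u|$ and $|\nabla v|$ are $O(\rho^{-2})$, $|v|$ is $O(\rho^{-1})$, and $|\nabla u|$ is $O(\rho^{-3})$. For $\xi$ in the cell $z+[0,1)+[0,1)\tau$, the mean value theorem therefore gives
$$|u(z,m)v(z+l,m)-u(\xi,m)v(\xi,m)|\le C'(1+|l|)^3\rho(\xi)^{-4}.$$
These cells tile $\mathbb C$ and have area $\Im(\tau)$, and $\int_{\mathbb C}\rho^{-4}=O(m^{-2})$. So the inner sum differs from $\Im(\tau)^{-1}\int uv$ by at most $C(1+|l|)^3m^{-2}$. Finally, $\sum_l b_l\varphi_0(ae_l)=\varphi_0(ab)$ and $|\varphi_0(ae_l)|\le\|a\|$.
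\end{proof}

\section{The curvature of the determinant line bundle for $\A$}

We now apply the two lemmas to the pair $D=D_\circ+a$ and $D_\circ$.

\subsection{LogDet and the curvature form}

\begin{proposition}\label{logdet}
There is a continuous complex quadratic form $q$ on $\A$ with the following property. If $a\in\A$ and $D=D_\circ+a$ is invertible, then $\zeta_D$ is regular at $0$ and \eqref{main} holds.
\end{proposition}

\begin{proof}
Put $p=m/(m^2+|z|^2)$ and $g=\bar z/(m^2+|z|^2)$. Then
$$G_\circ=\begin{pmatrix}p&g\\-\bar g&p\end{pmatrix},\qquad
K:=G_\circ(T-T_\circ)=\begin{pmatrix}ga&-pa^*\\ pa&\bar ga^*\end{pmatrix},\qquad \dot K=-G_\circ K .$$
The resolvent identity $(1+K)G=G_\circ$ yields
\begin{equation}\label{expansion}
G-G_\circ=-KG_\circ+K^2G_\circ-K^3G .
\end{equation}
The last two terms are trace class, hence so is $\Re(KG_\circ)$, by Lemma \ref{mellin}. We compute the contribution of each term to $f(m)=\Tr\,\Re(G-G_\circ)$.

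\smallskip
\emph{The linear term.} The sum of the diagonal entries of $\Re(KG_\circ)$ is $\sum_{z\in\Gamma}4p\,\Re(\varphi_0(a)g)$. It vanishes, since the summand is odd in $z$ and $\Gamma=-\Gamma$.

\smallskip
\emph{The quadratic term.} Multiplying the matrices $\dot K$ and $K$, we find
$$\Tr(K^2G_\circ)=-\Tr(\dot KK)=\dot\Phi+2\Re\,h,\qquad \Phi=\Tr(p\,a^*p\,a),\quad h=-\Tr(\dot g\,a\,g\,a).$$
We have $\int_{\mathbb C}p^2\,d^2z=\pi$ for every $m>0$, and so $\int\dot pp\,d^2z=0$. Rotation of $z$ shows that $\int\dot gg\,d^2z=0$. Lemma \ref{riemann}, with $(u,v)=(p/m,p)$, $(\dot p,p)$ and $(\dot g,g)$, now gives
$$\Phi=\frac{\pi}{\Im(\tau)}\varphi_0(aa^*)+O(m^{-1}),\qquad \dot\Phi=O(m^{-2}),\qquad h=O(m^{-2}).$$
By the bound in that lemma, $q(a)=\int_0^\infty h\,dm$ is a continuous complex quadratic form. Also $\Phi(0)=0$, because $p$ vanishes on $\Gamma$ when $m=0$. Thus the quadratic term is $O(m^{-2})$, and
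$$\int_0^\infty\Tr(K^2G_\circ)\,dm=\frac{\pi}{\Im(\tau)}\varphi_0(aa^*)+2\Re\,q(a).$$

\smallskip
\emph{The remainder.} Since $\|G_\circ\|_3^3=2\sum_{z\in\Gamma}(m^2+|z|^2)^{-3/2}=O(m^{-1})$, we have $\|K\|_3\to0$ as $m\to\infty$, and $\Tr(K^3G)=O(m^{-2})$. The operator $1+K=G_\circ(m+T)$ is invertible for all $m\ge0$, and $(1+K)^{-1}\dot K=-GK$. So \eqref{jacobi} reads
$$\frac d{dm}\log\detr(1+K)=-\Tr(K^3G).$$
At $m=0$ the matrix $K$ is block diagonal, with blocks $D_\circ^{-1}a$ and $(aD_\circ^{-1})^*$. Their nonzero eigenvalues are complex conjugate, whence
$$-\int_0^\infty\Re\,\Tr(K^3G)\,dm=-\log\left|\detr(1+D_\circ^{-1}a)\right|^2 .$$

Altogether $f(m)=O(m^{-2})$, and Lemma \ref{mellin} gives the result.
\end{proof}

The curvature formula of \cite{FGK} follows at once.

\begin{theorem}\label{curvature}
Let $D_w=\bar\partial+\alpha_w$ be a family of invertible Cauchy--Riemann operators, with $\alpha_w\in\A$ holomorphic in $w$. Then $\zeta'_{D_w}(0)$ is smooth in $w$, and
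$$\delta_{\bar w}\delta_w\zeta_{D_w}'(0)=\frac{\pi}{\Im(\tau)}\,\varphi_0\big(\delta_wD\,(\delta_wD)^*\big).$$
Equivalently, in the normalization $\zeta=(2\pi)^{-2}\zeta_{D_w}$ of \cite{FGK},
$$\delta_{\bar w}\delta_w\zeta'(0)=\frac{1}{4\pi\Im(\tau)}\,\varphi_0\big(\delta_wD\,(\delta_wD)^*\big).$$
\end{theorem}

\begin{proof}
Take $a_w=\alpha_w-\frac12$ in \eqref{main}. The functions $q(a_w)$ and $\detr(1+D_\circ^{-1}a_w)$ are holomorphic, and the latter has no zeros. So the last two terms of \eqref{main} are harmonic in $w$. It remains to note that $\delta_{\bar w}\delta_w\varphi_0(a_wa_w^*)=\varphi_0(\delta_wD\,(\delta_wD)^*)$.
\end{proof}

\begin{remark}\label{normalization}
{\rm In \cite{FGK} the zeta function is $\TR(\Delta^{-s})$, where $\TR$ integrates symbols against $(2\pi)^{-2}$ times Lebesgue measure and is identified with the continuation of $\Tr$. However, with $\delta_1U=U$ and $\delta_2V=V$, the trace of an operator of order less than $-2$ is the sum over $\mathbb Z^2$ of $\varphi_0$ applied to its symbol. For suitably normalized symbols this sum equals the integral against Lebesgue measure itself \cite[\S13]{HLP}. So $\TR$ continues $(2\pi)^{-2}\Tr$, which accounts for the two forms of the theorem.

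The constant for $\Tr$ can be checked independently on the scalar family $D_w=\bar\partial+w$. Kronecker's second limit formula \cite[Chapter I]{Siegel} gives
$$e^{-\zeta'_{D_w}(0)}=e^{-2\pi\Im(w)^2/\Im(\tau)}\,|\vartheta_1(w,\tau)/\eta(\tau)|^2,$$
and hence $\delta_{\bar w}\delta_w\zeta'_{D_w}(0)=\pi/\Im(\tau)$.}
\end{remark}

\subsection{Non-invertible operators}

The computation in \cite{FGK} takes place on the invertible operators, and the smoothness of the metric elsewhere is referred to Quillen's argument. For completeness we show that our method covers this point too.

\begin{proposition}
Quillen's metric is well defined and smooth on all of $\mathcal L$. Along any holomorphic family of Cauchy--Riemann operators, its curvature form is
$$\frac{\pi}{\Im(\tau)}\,\varphi_0\big(\delta_wD\,(\delta_wD)^*\big)\,dw\wedge d\bar w .$$
\end{proposition}

\begin{proof}
Fix an operator $P$ of finite rank, and let $D=D_\circ+a$ range over the open set where $D+P$ is invertible. These sets cover the base, as the index is zero. Repeat the proof of Proposition \ref{logdet} with $a+P$ in place of $a$. The treatment of the remainder is unchanged. Each new summand in the linear term and in $\Phi$, $\dot\Phi$, $h$ contains the trace class factor $P$ or $P^*$. It is therefore $O(m^{-2})$, since $\|G_\circ\|\le m^{-1}$ and $\|\dot G_\circ\|\le m^{-2}$. In particular $\Phi$ keeps its limit at infinity. The new part of the linear term does not depend on $a$. So $\zeta_{D+P}$ is regular at $0$, and
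\begin{equation}\label{mainP}
\zeta_{D+P}'(0)=\frac{\pi}{\Im(\tau)}\varphi_0(aa^*)+2\Re\,q_P(a)-\log\left|\detr\big(1+D_\circ^{-1}(a+P)\big)\right|^2,
\end{equation}
where $q_P$ is a continuous complex polynomial of degree at most two. It now suffices to prove that
\begin{equation}\label{norm}
\|\sigma_P\|^2=e^{-\zeta'_{D+P}(0)},
\end{equation}
for then \eqref{mainP} gives the smoothness, and gives the curvature as in Theorem \ref{curvature}.

Fix $D$. Suppose first that $P$ is a partial isometry from $\ker D$ onto $\ker D^*$. Then $\zeta_{D+P}=\zeta_D+\dim\ker D$, so $\zeta_D$ is regular at $0$. Moreover $\sigma_P$ is a unit vector for the metric induced by the kernels. Thus \eqref{norm} holds for this $P$.

To pass to another $P'$, put $D_1=D+P'$, $D_2=D+P$ and $N=G_2(T_1-T_2)$. The operator $T_1-T_2$ has finite rank, so $N\to0$ in trace norm as $m\to\infty$, and
$$\frac d{dm}\log\det(1+N)=-\Tr(G_1N)=\Tr(G_1-G_2)=O(m^{-2}).$$
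At $m=0$ we have $\det(1+N)=|\det(D_2^{-1}D_1)|^2$. Lemma \ref{mellin} gives
$$\zeta_{D_1}'(0)-\zeta_{D_2}'(0)=-\log|\det(D_2^{-1}D_1)|^2 .$$
By \eqref{transition}, the identity \eqref{norm} for $P$ implies \eqref{norm} for $P'$.
\end{proof}

\end{document}
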